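\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Temp}{\mathrm{Temp}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bd}{\mathbf{d}}
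\newcommand{\be}{\mathbf{e}}

\title[A Gelfand-Graev Formula for Arbitrary Maximal Tori]{A Gelfand-Graev Formula and Stable Transfer for $\GL_n(F)$ and $\SL_n(F)$: arbitrary maximal tori, arbitrary residual characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a finite extension of $\mathbb{Q}_p$. We give a formula for the stable transfer factor, and for the stable transfer of test functions, attached to the natural $L$-embedding of a maximal torus of $\GL_n$ or $\SL_n$. There is no condition on $n$, on $p$, or on the torus, which may be wildly ramified and need not come from a Galois extension. The formula is an iterated integral of additive characters over the multiplicative groups of finitely many extensions of $F$. For $n=2$ it is the formula of Gelfand and Graev. The proof uses no character tables. It also expresses the character of every tempered representation of $\GL_n(F)$ in terms of its Langlands parameter.
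\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ and $G$ be reductive groups over a local field $F$. A tempered $L$-homomorphism $\phi:{}^LH\to{}^LG$ sends each stable tempered character $\ch^H$ of $H(F)$ to a stable character $\ch^G$ of $G(F)$. These characters are functions on the Steinberg-Hitchin bases $\fA_H$ and $\fA_G$. Langlands \cite{La} asked for a distribution $\Theta_\phi$, the stable transfer factor, such that
\begin{equation}\label{defining}
\ch^G(a_G)=\int_{\fA_H}\Theta_\phi(a_G,a_H)\ch^H(a_H)\,da_H .
\end{equation}
Dually, he asked for a transfer $f\mapsto f^H$ of test functions with $\ch^G(f)=\ch^H(f^H)$, first for $f$ with regular semisimple support (Question A) and then for all $f$ (Question B). In Beyond Endoscopy this transfer is to be applied to the geometric side of a trace formula. One therefore wants a formula for it in which representations of $G(F)$ no longer appear.

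Existence is now understood. Granting the local Langlands correspondence, Sunohara \cite{Su} answers both questions in general by means of Paley-Wiener theorems, and Wong \cite{Wo} constructs stable transfer factors. These constructions go through the characters of $G(F)$. Explicit formulas are much rarer, even when $H$ is a maximal torus. For $\SL_2$ there is the formula of Gelfand and Graev \cite{GGPS}, studied further in \cite{La} and \cite{Sa}. Kazhdan \cite{Ka} constructed the lifting from cubic tori using the minimal representation of $D_4$, and Braverman and Kazhdan \cite{BK} proposed a conjectural formula for the lifting from any maximal torus of $\GL_n$. The closest earlier result is that of Johnstone \cite{Jo}. He computes $\Theta_\phi$ and the transfer for $\SL_\ell$ and $\GL_\ell$ when $\ell$ is an odd prime, $p>2\ell$, and the torus is unramified and elliptic. He does so by Fourier inversion of the supercuspidal character tables, and his hypotheses come from those tables.

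In this paper we give a formula with none of these hypotheses. Let $F$ be a finite extension of $\mathbb{Q}_p$ and $\psi$ a nontrivial additive character of $F$. Put $G_m=\GL_m(F)$. Let $U_m$ be the upper unitriangular subgroup and $P_m$ the subgroup of matrices with last row $(0,\dots,0,1)$. A maximal torus of $G_n$ has the form $E^\times$ for an \'etale $F$-algebra $E$ of degree $n$. The natural $L$-embedding sends a character $\chi$ of $E^\times$ to the representation $\pi_\chi$ with parameter $\Ind_E^F\chi$.

The formula lowers the rank one step at a time. On the side of the group, the step sends $f\in C_c^\infty(G_m)$ and $z\in F^\times$ to the function $f_z\in C_c^\infty(G_{m-1})$ given by
\begin{equation}\label{fz}
f_z(h)=|\det h|\iint f\left(z\begin{pmatrix}1&y\\0&1_{m-1}\end{pmatrix}\begin{pmatrix}0&1\\-h&0\end{pmatrix}\begin{pmatrix}1_{m-1}&x\\0&1\end{pmatrix}\right)\psi(y_1+x_{m-1})\,dx\,dy,
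\end{equation}
where $x,y\in F^{m-1}$.

On the side of the torus we use \emph{data}. A datum $\bd$ is an \'etale algebra $K=\prod K_i$ together with an irreducible Langlands parameter over each $K_i$. It determines a torus $T_\bd=K^\times$, a character $\omega_\bd$ of $F^\times$, and a homomorphism $\iota_\bd:F^\times\to T_\bd$. An \'etale algebra $E$ is the datum whose parameters are all trivial; then $\omega_E$ is the discriminant character and $\iota_E$ is the inclusion. In \S\ref{secparam} we construct a \emph{finite} set $\cD_m$ of data of degree $m$, with explicit coefficients $c_\bd$. It consists of the \'etale algebras of degree $m$ and some exceptional data.

To two data $\be,\bd$ we attach in \S\ref{secH} an operator $\cH^V_{\be,\bd}$ from functions on $T_\bd$ to functions on $T_\be$. It is a composite of one-variable Fourier transforms, smoothed by the normalized characteristic function $e_V$ of a compact open subgroup $V\subset T_\be$. For \'etale algebras $E$ and $K$, write $K\otimes K=K\times K^{(2)}$. Then
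\begin{multline}\label{principal}
\cH^V_{E,K}h(t)=\lambda_{E\otimes K}\lambda_{K^{(2)}}\int_{(E\otimes K)^\times}\int_{(K^{(2)})^\times}\psi(\Tr x+\Tr y)\\
\times e_V(t\,N_Ex)\;h\!\left(\frac{N_1y}{N_2y\cdot N_Kx}\right)|x|^{1/2}|y|\,d^\times y\,d^\times x .
\end{multline}
Here $N_E,N_K$ are the norms from $E\otimes K$ to $E$ and $K$, the maps $N_1,N_2$ are the two norms from $K^{(2)}$ to $K$, and the $\lambda$'s are Langlands' constants.

For a datum $\be$ of degree $m$ and $f\in C_c^\infty(G_m)$ we now define a function $\fB_\be f$ on $T_\be$. For $m=1$ it is $\omega_\be f$. For $m\ge2$ it is
\begin{equation}\label{Bdef}
\fB_\be f(t)=\int_{F^\times}\omega_\be(z)\sum_{\bd\in\cD_{m-1}}c_\bd\,\bigl(\cH^V_{\be,\bd}\fB_\bd f_z\bigr)\bigl(t\,\iota_\be(z)^{-1}\bigr)\,d^\times z .
\end{equation}
We show that this integral converges absolutely and does not depend on $V$ once $V$ is small enough. Our main theorem is as follows.

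\begin{thm}\label{MAINGL}
Let $p$ be any prime, $F$ a finite extension of $\mathbb{Q}_p$, and $E$ any \'etale $F$-algebra of degree $n\ge 2$. For $f\in C_c^\infty(\GL_n(F))$ and $b\in P_n$ put $f^b(g)=f(b^{-1}gb)$. Then the integral
\begin{equation}\label{Sdef}
\fS_Ef(t)=\int_{U_n\backslash P_n}\fB_E(f^b)(t)\,db
\end{equation}
converges absolutely and is the stable transfer of $f$. That is, $\fS_Ef$ lies in $C_c^\infty(E^\times)$, depends only on the orbital integrals of $f$, and satisfies
$$\tr\pi_\chi(f)=\int_{E^\times}\fS_Ef(t)\chi(t)\,d^\times t$$
for every character $\chi$ of $E^\times$. The stable transfer factor is given by
$$\langle\Theta_E,\varphi\otimes g\rangle=\int_{E^\times}\fS_E(f_\varphi)(t)\,g(t)\,d^\times t,$$
where $f_\varphi$ is the lift of $\varphi\in C_c^\infty(\fA_{\GL_n})$ along companion matrices, defined in \S\ref{seclift}.
\end{thm}

The corresponding maximal torus of $\SL_n(F)$ is the norm one group $E^1$.

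\begin{thm}\label{MAINSL}
Let $F$ and $E$ be as above, and let $Z_0\subset F^\times$ be a compact open subgroup on which $z\mapsto z^n$ is injective and $\omega_E$ is trivial. Extend $f\in C_c^\infty(\SL_n(F))$ to the $Z_0$-invariant function $\widetilde f$ on $G_n$ supported on $Z_0\SL_n(F)$. Then $\fS_{E^1}f=(\fS_E\widetilde f)|_{E^1}$ lies in $C_c^\infty(E^1)$ and is the stable transfer of $f$. The stable transfer factor is given by
$$\langle\Theta_{E^1},\varphi\otimes g\rangle=\int_{E^1}\fS_{E^1}(f_\varphi)(t)\,g(t)\,dt .$$
\end{thm}

What is new in these theorems is the formula; the existence of a transfer in $C_c^\infty$ is a case of \cite{Su}. For $n=2$ the sum in (\ref{Bdef}) has one term, and (\ref{Sdef}) reduces to the Gelfand-Graev formula (\S\ref{sectwo}). For $p\ge n$, Proposition \ref{finite} lists all the exceptional data that occur. For smaller $p$ it locates them among the projective representations of specified finite Galois groups. In general our answer is an iterated integral, and we do not evaluate it in elementary terms as \cite{Jo} does in its case. We make no claim about the particular formula conjectured in \cite{BK}.

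The proof rests on the local Langlands correspondence and has two main steps. The first is a recursion for Bessel distributions, valid for all test functions, obtained by inverting the $\GL_m\times\GL_{m-1}$ functional equation. It is an effective form of Henniart's converse theorem \cite{He93}. Analogous recursions are known for real Whittaker functions \cite{KL} and for Bessel functions over finite fields \cite{Ze}, and for $\SL_2$ the passage from Bessel distributions to characters is used in \cite{Sa}.

The second step turns the Plancherel integral in this recursion into integrals over characters of tori. The obstacle is that an irreducible parameter may be induced from characters in several ways, or in none. We correct for both with one weight, an Euler characteristic, which vanishes outside finitely many twist classes in each dimension. Weights of a similar nature occur in the explicit Brauer induction of Snaith \cite{Sn} and Boltje \cite{Bo}.

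Section \ref{secnot} fixes notation and states the results we quote. Section \ref{secparam} constructs $\cD_m$ and decomposes the Plancherel measure. Section \ref{secdist} proves the recursion and a character formula for all tempered representations, Theorem \ref{charformula}. Section \ref{secGL} proves Theorem \ref{MAINGL}. Section \ref{secSL} proves Theorem \ref{MAINSL} and extends the formula to $L$-homomorphisms into $\GL_n$ from other tori and from general linear groups.

\section{Notation, Conventions and Quoted Results}\label{secnot}

Extensions of $F$ are finite and lie in a fixed algebraic closure; there are finitely many of each degree. For an extension $K$ we write $q_K$ for the size of the residue field and put $\psi_K=\psi\circ\Tr_{K/F}$. We give $K$ the self-dual measure $dx$ and put $d^\times x=dx/|x|_K$. This notation, and the constants $\lambda_K$ below, extend to \'etale algebras by taking products. All characters of abelian groups are unitary. If $T$ is a product of groups $K^\times$, we give $\widehat T$ the dual measure and put $\widehat h(\theta)=\int_Th(t)\theta(t)\,d^\times t$.

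Let $\cL_K=W_K\times\mathrm{SU}(2)$. Its representations are assumed finite dimensional, continuous and unitary. The irreducible ones are the $\rho_0\otimes R_d$, with $\rho_0$ irreducible on $W_K$ and $R_d$ the irreducible $d$-dimensional representation of $\mathrm{SU}(2)$. We identify characters of $W_K$ and of $K^\times$.

We recall the following from \cite{Ta}. The factor $\gamma(s,\rho,\psi_K)$ is multiplicative in direct sums and holomorphic for $\Re s<1$. Its order of vanishing at $s=0$ is the multiplicity of the trivial representation in $\rho$. Moreover
\begin{equation}\label{gammarules}
\begin{gathered}
\gamma(s,\rho_0\otimes R_d,\psi_K)=\prod_{k=1}^d\gamma\bigl(s+\tfrac{d+1}2-k,\rho_0,\psi_K\bigr),\\
\gamma(s,\Ind_K^F\rho,\psi)=\lambda_K^{\dim\rho}\gamma(s,\rho,\psi_K),\qquad
\gamma(s,\rho,\psi_K)^{-1}=\gamma(1-s,\rho^\vee,\psi_K^{-1}),
\end{gathered}
\end{equation}
where $\lambda_K=\lambda_{K/F}(\psi)$ is a fourth root of unity. For a character $\eta$ and $u>0$,
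\begin{equation}\label{tate}
\gamma(1-u,\eta,\psi_K)=\sum_{j\in\mathbb{Z}}\int_{\ord x=j}\psi_K(x)\eta(x)^{-1}|x|_K^u\,d^\times x .
\end{equation}
Over $F$ we omit $\psi$ from the notation.

Let $\Temp_m$ be the tempered dual of $G_m$. The local Langlands correspondence \cite{HT,He} is a bijection $\sigma\mapsto\pi(\sigma)$ from $m$-dimensional representations of $\cL_F$ to $\Temp_m$. It takes irreducible representations to discrete series, direct sums to parabolic induction, and $\det\sigma$ to the central character $\omega_{\pi(\sigma)}$. It respects twists, duals and $\gamma$-factors of pairs. The components of $\Temp_m$ are compact. For a compact open subgroup $C$, the number $\dim\pi^C$ is constant on components and is zero on all but finitely many of them \cite{Wa}.

We put $dg=|\det g|^{-m}\prod dg_{ij}$ on $G_m$ and $du=\prod_{i<j}du_{ij}$ on $U_m$, and we write $\psi(u)=\psi(\sum u_{i,i+1})$. On $P_m$ we use the right Haar measure $db=dh\,dx$, where $b=\left(\begin{smallmatrix}h&x\\0&1\end{smallmatrix}\right)$. It satisfies $d(b_0b)=|\det b_0|\,db$. The groups $\SL_n(F)$ and $E^1$ carry the fibre measures for $\det$ and $N_{E/F}$ over $(F^\times,d^\times x)$.

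Each $\pi\in\Temp_m$ is realized in its $\psi$-Whittaker model $\mathcal W(\pi)$. For functions on $G_m$ that are $(U_m,\psi)$-equivariant on the left, write $(\alpha,W)=\int_{U_m\backslash G_m}\alpha\overline W\,dg$. We use four results.

\smallskip
\noindent\textbf{(R1)} \cite{GK,Be}. Restriction to $P_m$ is injective on $\mathcal W(\pi)$, and its image contains $C_c^\infty(U_m\backslash P_m,\psi)$. The integral $\langle W,W'\rangle=\int_{U_m\backslash P_m}W\overline{W'}\,db$ converges and is a $G_m$-invariant inner product. Orthonormal bases are taken with respect to it.

\smallskip
\noindent\textbf{(R2)} \cite[(2.7), \S8]{JPSS}. Let $\pi\in\Temp_m$, $\tau\in\Temp_{m-1}$, $W\in\mathcal W(\pi)$ and $W'\in\mathcal W(\tau)$. Put $\alpha(h)=W\left(\begin{smallmatrix}h&0\\0&1\end{smallmatrix}\right)$ and $\alpha'(h)=W\left(\begin{smallmatrix}0&1\\h&0\end{smallmatrix}\right)$. Then, with absolutely convergent integrals,
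$$(\alpha',W')=\omega_\tau(-1)^{m-1}\gamma(\tfrac12,\pi\times\tau^\vee)\,(\alpha,W').$$

\smallskip
\noindent\textbf{(R3)} \cite[\S2.14]{BP}, \cite[Lemma 4.4]{LM}. Let $\mu$ be the Plancherel measure, normalized by $f(1)=\int\tr\tau(f)\,d\mu(\tau)$. For $\alpha\in C_c^\infty(U_m\backslash G_m,\psi)$ fixed by $C$, put $\alpha[\tau]=\sum_W(\alpha,W)W(1)$, summed over an orthonormal basis of $\mathcal W(\tau)^C$. Then $\alpha[\tau]$ is continuous in $\tau$, and $\alpha(1)=\int_{\Temp_m}\alpha[\tau]\,d\mu(\tau)$.

\smallskip
\noindent\textbf{(R4)} \cite{HII}, \cite[Proposition 2.13.2]{BP}. Let $X$ be the set of classes of irreducible representations of $\cL_F$. It is a union of circles $y\mapsto\sigma|\cdot|^{iy}$, and we give it the measure that is locally $dy/2\pi$. Then
$$\int_{\Temp_m}\Phi(\tau)\,\omega_\tau(-1)^{m-1}d\mu(\tau)=\sum_{r\ge1}\frac1{r!}\int\Phi(\pi(\sigma))\lim_{s\to0}\frac{\gamma(s,\End\sigma)}{s^r}\,d\sigma_1\cdots d\sigma_r .$$
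The integral on the right is over the $(\sigma_i)\in X^r$ for which $\sigma=\bigoplus\sigma_i$ has dimension $m$. This formula combines theorems of Shahidi and Silberger-Zink. The sign $\omega_\tau(-1)^{m-1}$ is the root number of $\tau\times\tau^\vee$ \cite{BH}.

\section{Parameterizations and the Plancherel Measure}\label{secparam}

\subsection{A Weight on Irreducible Parameters}

Let $\rho$ be an irreducible representation of $\cL_K$. A \emph{system} of $\rho$ is a unital commutative semisimple subalgebra $\cA\subset\End\rho$ that is stable under conjugation by $\cL_K$. Its joint eigenspaces, the \emph{blocks}, form a system of imprimitivity and are permuted transitively. The stabilizer of a block is $\cL_{K'}$ for an extension with $[K':K]=\dim\cA$. It acts on the block by an irreducible representation $\rho'$ with $\Ind_{K'}^K\rho'\simeq\rho$.

Conversely, such a $\rho'$ occurs exactly once in $\rho|_{\cL_{K'}}$, by Frobenius reciprocity. So the pairs $(K',\rho')$ inducing $\rho$, with $\rho'$ taken up to isomorphism, correspond bijectively to systems with a marked block. In particular there are finitely many systems.

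Call a system \emph{minimal} if it is minimal among the systems other than $\mathbb{C}$. Define
$$\kappa(\rho)=\sum_\Sigma(-1)^{|\Sigma|},$$
where $\Sigma$ runs over all sets of pairwise commuting minimal systems, the empty set included. Thus $\kappa=1$ for characters and for primitive representations. Twisting $\rho$ does not change $\kappa(\rho)$. The connected group $\mathrm{SU}(2)$ centralizes every system, so $\kappa(\rho_0\otimes R_d)=\kappa(\rho_0)$.

\begin{lem}\label{weights}
\begin{itemize}
\item[a)] For every irreducible representation $\sigma$ of $\cL_F$,
$$\sum_{(K,\rho):\ \Ind_K^F\rho\simeq\sigma}\frac{\kappa(\rho)}{[K:F]}=1 .$$
\item[b)] Let $N$ be a normal subgroup of $\cL_K$. If $\rho(N)$ is abelian, is not scalar, and preserves each block of each minimal system, then $\kappa(\rho)=0$.
\end{itemize}
\end{lem}

\begin{proof}
a) On the finite poset of systems of $\sigma$ there is a unique function $k$ with $\sum_{\cA'\supset\cA}k(\cA')=1$ for all $\cA$. A set of systems has an upper bound if and only if its members commute, and then the algebra they generate is the least upper bound. Let $\Sigma$ run over the sets of systems that are minimal among those strictly containing $\cA$. By inclusion-exclusion,
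$$k(\cA)=\sum_\Sigma(-1)^{|\Sigma|}\sum_{\cA'\supset\cA\cup\bigcup\Sigma}k(\cA')=\sum_{\Sigma\text{ bounded above}}(-1)^{|\Sigma|}.$$
Let $(K,\rho)$ correspond to a block of $\cA$. Restriction to that block identifies the poset of systems containing $\cA$ with the poset of systems of $\rho$. Hence $k(\cA)=\kappa(\rho)$. Since $\cA$ has $[K:F]$ blocks, the sum in a) equals $\sum_\cA k(\cA)=1$.

b) The span of $\rho(N)$ is a system other than $\mathbb{C}$, and it commutes with all minimal systems. Choose a minimal system $\cA_0$ inside it. Adding or removing $\cA_0$ is a sign-reversing involution on the sets $\Sigma$ that define $\kappa(\rho)$.
\end{proof}

Write $\tw(\rho)$ for the number of characters $\eta$ with $\rho\otimes\eta\simeq\rho$. The next proposition is the reason that the sum in (\ref{Bdef}) is finite.

\begin{prop}\label{finite}
Let $\rho$ be an irreducible representation of $W_K$ of dimension $m$, and let $\Gamma$ be its image in $\mathrm{PGL}_m(\mathbb{C})$.
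\begin{itemize}
\item[a)] Let $K^{[m]}$ be the compositum of the extensions of $K$ of degree dividing $m^2$. If $\kappa(\rho)\ne0$, then $W_{K^{[m]}}$ acts by scalars. Hence, for given $K$ and $m$, only finitely many twist classes have $\kappa\neq0$.
\item[b)] Suppose $p\nmid m$. Then $\kappa(\rho)\neq0$ if and only if $m$ is a squarefree divisor of $q_K-1$ and $\Gamma\simeq(\mathbb{Z}/m)^2$. For such $m$ these $\rho$ form $|(\mathbb{Z}/m)^\times|$ twist classes. They are induced from characters of the unramified extension of degree $m$, and
$$\tw(\rho)=m^2,\qquad\kappa(\rho)=\prod_{\ell\mid m,\ \ell\text{ prime}}(-\ell).$$
\end{itemize}
\end{prop}

\begin{proof}
a) The group $\Gamma$ is finite and solvable. Suppose that the image of $W_{K^{[m]}}$ in $\Gamma$ is nontrivial, and choose a minimal normal subgroup $A$ of $\Gamma$ inside it. Then $A$ is abelian and lies in every subgroup of $\Gamma$ of index dividing $m^2$. In particular it preserves every block of every system. Commutators of lifts define a $\Gamma$-invariant alternating pairing on $A$, which is trivial or nondegenerate by minimality. If it is trivial, then $\kappa(\rho)=0$ by Lemma \ref{weights} b).

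Suppose the pairing is nondegenerate. The preimage of $A$ then acts by a multiple of a Heisenberg representation of dimension $|A|^{1/2}$, so $|A|$ divides $m^2$. Let $D$ be the normal subgroup of elements of $\Gamma$ whose lifts commute with all lifts of elements of $A$. An element centralizing $A$ defines a character of $A$ by commutators of lifts. By nondegeneracy the centralizer of $A$ is therefore $A\times D$, and $A$ is a self-centralizing minimal normal subgroup of $\Gamma/D$.

The Fitting subgroup centralizes minimal normal subgroups, so $A$ is the Fitting subgroup of $\Gamma/D$. In a nontrivial finite solvable group the Fitting subgroup is not contained in the Frattini subgroup. So some maximal subgroup of $\Gamma/D$ does not contain $A$, and it is then a complement to $A$. Its preimage in $\Gamma$ has index $|A|$ and does not contain $A$, a contradiction.

For the last assertion, note that a finite group has finitely many projective representations of dimension $m$ up to equivalence, and that two lifts of one of them differ by a twist.

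b) Suppose $\kappa(\rho)\neq0$. Wild inertia is a normal pro-$p$ subgroup. The dimension of its irreducible constituents in $\rho$, and the size of its orbits on the blocks of any system, are powers of $p$ dividing $m$. So they equal $1$, and wild inertia acts by scalars by Lemma \ref{weights} b). Thus the image of inertia in $\Gamma$ is a cyclic group $\langle x\rangle$, and $\Gamma$ is metacyclic.

Maximal subgroups of a metacyclic group have prime index, so each minimal system has a prime number $\ell\mid m$ of blocks. The orbits of the normal subgroup $\langle x\rangle$ on them have size $1$ or $\ell$. Let $m_0$ be the product of the primes dividing $m$. Then $x^{m_0}$ preserves all these blocks, and Lemma \ref{weights} b) gives $x^{m_0}=1$.

On the other hand, inertia acts through an abelian group, and the quotient of $W_K$ by inertia is cyclic. By Clifford theory $\rho$ restricts to inertia as a sum of $m$ distinct characters, permuted cyclically by Frobenius. Hence $\rho$ is induced from the unramified extension of degree $m$, and a lift $\tilde x$ of $x$ has $m$ distinct eigenvalues. So $m=m_0$, and we may take the eigenvalues to be the $m$-th roots of unity. Frobenius conjugates $\tilde x$ to $c\tilde x^{q_K}$ for a scalar $c$, and $\zeta\mapsto c\zeta^{q_K}$ permutes the $m$-th roots of unity transitively. For a prime $\ell\mid m$, the induced map on their quotient of order $\ell$ has a fixed point unless $q_K\equiv1\bmod\ell$. Thus $m\mid q_K-1$, the scalar $c$ has order $m$, and $\Gamma\simeq(\mathbb{Z}/m)^2$.

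Conversely, let $m$ be a squarefree divisor of $q_K-1$. If $\Gamma\simeq(\mathbb{Z}/m)^2$, then $\Gamma=K^\times/K^{\times m}$. The faithful irreducible projective representations of this group correspond to its nondegenerate alternating pairings, and they lift to $W_K$ by Tate's theorem. This gives the count. As a representation, $\End\rho$ is the sum of all $m^2$ characters of $\Gamma$, and each eigenline is spanned by the lift of an element of $\Gamma$. So $\tw(\rho)=m^2$, and systems correspond to isotropic subgroups. There are $\ell+1$ minimal systems for each prime $\ell\mid m$, and two distinct ones commute exactly when they belong to different primes. Hence $\kappa(\rho)=\prod_\ell(1-(\ell+1))$.
\end{proof}

\subsection{Families of Parameters}

A \emph{datum of degree $m$} is a sequence $\bd=(K_i,\rho_i)_{1\le i\le r}$, where $\rho_i$ is an irreducible representation of $\cL_{K_i}$ and $\sum_i[K_i:F]\dim\rho_i=m$. Put $T_\bd=\prod K_i^\times$. For $\theta=(\theta_i)\in\widehat T_\bd$ put
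$$\sigma_\bd(\theta)=\bigoplus_i\Ind_{K_i}^F(\rho_i\otimes\theta_i),\qquad\pi_\bd(\theta)=\pi(\sigma_\bd(\theta)).$$
With $\omega_\bd=\det\sigma_\bd(1)$ and $\iota_\bd(z)=(z^{\dim\rho_i})_i$ we have
\begin{equation}\label{central}
\det\sigma_\bd(\theta)(z)=\omega_\bd(z)\,\theta(\iota_\bd(z)).
\end{equation}
The projections onto the blocks of the induced representations span a copy of $\bigoplus_i\Ind_{K_i}^F1$ in $\End\sigma_\bd(\theta)$. We denote its orthogonal complement by $\Ad_\bd(\theta)$.

The map $\pi_\bd:\widehat T_\bd\to\Temp_m$ is continuous. It is also proper. Indeed, on a component of $\Temp_m$ the restriction of the parameter $\sigma$ to inertia is fixed, and $\theta_i$ occurs in $\rho_i^\vee\otimes\sigma$. This leaves finitely many possibilities for $\theta_i$ on units.

For each $K$, choose representatives for the twist classes of irreducible representations of $\cL_K$ with $\kappa\ne0$, taking $1$ for the class of characters. Let $\cD_m$ be the set of data of degree $m$ in which every $\rho_i$ is such a representative. It is finite by Proposition \ref{finite}. For $\bd\in\cD_m$ put
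\begin{equation}\label{cd}
c_\bd=\frac1{r!}\prod_{i=1}^r\frac{\kappa(\rho_i)\,\lambda_{K_i}}{[K_i:F]\,\tw(\rho_i)} .
\end{equation}
The data with trivial $\rho_i$ that represent a given \'etale algebra $K$ have total coefficient $\lambda_K/|\mathrm{Aut}_FK|$. As an example, the remaining members of $\cD_2$ are $(F,R_2)$, the $(F,\rho)$ with projective image $(\mathbb{Z}/2)^2$, and, if $p=2$, the $(F,\rho)$ with projective image $A_4$ or $S_4$. Their weights $\kappa$ are $1$, $-2$ and $1$.

\begin{prop}\label{plancherel}
For $\Phi\in C_c(\Temp_m)$,
$$\int_{\Temp_m}\Phi(\tau)\,\omega_\tau(-1)^{m-1}d\mu(\tau)=\sum_{\bd\in\cD_m}c_\bd\int_{\widehat T_\bd}\Phi(\pi_\bd(\theta))\,\gamma(0,\Ad_\bd(\theta))\,d\theta .$$
\end{prop}

\begin{proof}
In (R4), multiply the integrand by the sum of Lemma \ref{weights} a) for each $\sigma_i$. A pair $(K,\rho')$ with $\kappa(\rho')\ne0$ has the form $(K,\rho\otimes\theta)$ for a unique representative $\rho$ and for exactly $\tw(\rho)$ characters $\theta$. Replacing $\theta$ by $\theta|\cdot|_K^{iy}$ twists the induced representation by $|\cdot|^{iy}$. So the right side of (R4) becomes
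$$\sum_{\bd\in\cD_m}\frac{c_\bd}{\prod_i\lambda_{K_i}}\int\Phi(\pi_\bd(\theta))\lim_{s\to0}\frac{\gamma(s,\End\sigma_\bd(\theta))}{s^r}\prod_i\frac{dy_i}{2\pi},$$
integrated over those $\theta$ for which every $\Ind_{K_i}^F(\rho_i\otimes\theta_i)$ is irreducible. By (\ref{gammarules}),
$$\gamma(s,\End\sigma_\bd(\theta))=\gamma(s,\Ad_\bd(\theta))\prod_i\lambda_{K_i}\gamma(s,1,\psi_{K_i}).$$
Now $\lim_{s\to0}s^{-1}\gamma(s,1,\psi_K)=\log q_K/\vol(\mathcal O_K^\times)$. This constant times $dy/2\pi$ gives each circle in $\widehat{K^\times}$ the mass $\vol(\mathcal O_K^\times)^{-1}$, so it is the dual measure $d\theta$.

It remains to extend the integral to all of $\widehat T_\bd$. If some $\Ind_{K_i}^F(\rho_i\otimes\theta_i)$ is reducible, the invariants in $\End\sigma_\bd(\theta)$ have dimension greater than $r$. Then $\Ad_\bd(\theta)$ contains the trivial representation, and $\gamma(0,\Ad_\bd(\theta))=0$.
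\end{proof}

\section{Distributions and Character Formulas}\label{secdist}

\subsection{Bessel Distributions}

Let $f\in C_c^\infty(G_m)$ be bi-invariant under a compact open subgroup $C$. For $\pi\in\Temp_m$ put
$$B_\pi(f)=\sum_W(\pi(f)W)(1)\,\overline{W(1)},$$
summed over an orthonormal basis of $\mathcal W(\pi)^C$. This does not depend on $C$. For $m=1$ we have $B_\theta(f)=\widehat f(\theta)$.

Put $J=C\cap P_m$. By (R1) there is a unique $\delta_\pi\in\mathcal W(\pi)$ with
\begin{equation}\label{delta}
\delta_\pi(b)=\frac1{\vol J}\int_{U_m}\mathbf 1_J(u^{-1}b)\,\psi(u)\,du\qquad(b\in P_m).
\end{equation}

\begin{lem}\label{bessel}
\begin{itemize}
\item[a)] $B_\pi(f)=\int_{G_m}f\delta_\pi\,dg$, and $\int|f\delta_\pi|\,dg$ is bounded independently of $\pi$.
\item[b)] $\tr\pi(f)=\int_{U_m\backslash P_m}B_\pi(f^b)\,db$, and $\int|B_\pi(f^b)|\,db$ is bounded independently of $\pi$. For $\pi$ outside a compact set, $B_\pi(f^b)=0$ for all $b$.
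\item[c)] If $\alpha(g)=\int_{U_m}f(g^{-1}u)\psi(u)\,du$, then $\alpha[\pi]=B_\pi(f)$. In particular $B_\pi(f)$ is continuous in $\pi$.
\end{itemize}
\end{lem}

\begin{proof}
Put $v=\sum_W\overline{W(1)}\,W$, so that $B_\pi(f)=(\pi(f)v)(1)=\langle\pi(f)v,v\rangle$.

a) Unfolding (\ref{delta}) shows that $\langle W,\delta_\pi\rangle$ is the average of $W$ over $J$. For $C$-fixed $W$ this is $W(1)$. So $v$ is the projection of $\delta_\pi$ to the $C$-fixed vectors, and $B_\pi(f)=(\pi(f)\delta_\pi)(1)$.

For the bound, use $G_m=F^\times P_m\GL_m(\mathcal O_F)$ and the invariance of the inner product. They give $\int_\Omega|W|^2dg\le c_\Omega\langle W,W\rangle$ for compact $\Omega\subset G_m$, with $c_\Omega$ independent of $\pi$ and $W$. By (\ref{delta}), $\langle\delta_\pi,\delta_\pi\rangle$ is independent of $\pi$.

b) We have $\pi(f^b)=\pi(b)\pi(f)\pi(b)^{-1}$. Using the basis $\pi(b)W$ we get
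$$B_\pi(f^b)=\sum_W(\pi(f)W)(b)\,\overline{W(b)} .$$
Its integral is $\sum_W\langle\pi(f)W,W\rangle=\tr\pi(f)$. By Cauchy-Schwarz, the integral of its absolute value is at most $\|f\|_1\dim\pi^C$. It vanishes identically if $\pi^C=0$.

c) Put $f^*(g)=\overline{f(g^{-1})}$. Unfolding gives $(\alpha,W)=\overline{(\pi(f^*)W)(1)}$. Hence $\alpha[\pi]=\overline{\langle\pi(f^*)v,v\rangle}=\langle\pi(f)v,v\rangle$.
\end{proof}

\subsection{Descent from $G_m$ to $G_{m-1}$}

Let $m\ge2$ and $w=\left(\begin{smallmatrix}0&1\\1_{m-1}&0\end{smallmatrix}\right)$.

\begin{lem}\label{weyl}
Let $\pi\in\Temp_m$ and $W\in\mathcal W(\pi)$. Suppose that $\alpha(h)=W\left(\begin{smallmatrix}h&0\\0&1\end{smallmatrix}\right)$ is compactly supported modulo $U_{m-1}$. Then
$$W(w)=\int_{\Temp_{m-1}}\omega_\tau(-1)^{m-1}\gamma(\tfrac12,\pi\times\tau^\vee)\,\alpha[\tau]\,d\mu(\tau).$$
\end{lem}

\begin{proof}
Let $\alpha'$ be as in (R2), and let $\alpha'_0$ be its product with the characteristic function of $\{|\det h|=1\}$. We have $\alpha'(h)=(\pi(w)W)\left(\begin{smallmatrix}1&0\\0&h\end{smallmatrix}\right)$. For $h\in\mathrm{diag}(a_1,\dots,a_{m-1})\GL_{m-1}(\mathcal O_F)$, smoothness forces this to vanish unless $|1/a_1|$ and all $|a_i/a_{i+1}|$ are below a fixed bound. So $\alpha'_0$ is compactly supported modulo $U_{m-1}$, and (R3) gives
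$$W(w)=\alpha'_0(1)=\int\alpha_0'[\tau]\,d\mu(\tau).$$

Let $\eta$ run over the circle of unramified characters of $G_{m-1}$, with total mass $1$. For $W'\in\mathcal W(\tau)$, the absolute convergence in (R2) gives $(\alpha'_0,W')=\int(\alpha',\eta W')\,d\eta$. The map $W'\mapsto\eta W'$ is an isometry onto $\mathcal W(\tau\eta)$ that preserves the value at $1$ and the vectors fixed by any compact subgroup. By (R2), therefore,
$$\alpha'_0[\tau]=\int\omega_{\tau\eta}(-1)^{m-1}\gamma(\tfrac12,\pi\times(\tau\eta)^\vee)\,\alpha[\tau\eta]\,d\eta .$$
The integrand is continuous with compact support in $(\tau,\eta)$. Integrate over $\tau$ and use the invariance of $\mu$ under twisting by $\eta$.
\end{proof}

\begin{prop}\label{descent}
For $\pi\in\Temp_m$ and $f\in C_c^\infty(G_m)$ we have $B_\pi(f)=\int_{F^\times}I_\pi(z)\,d^\times z$, where
$$I_\pi(z)=\omega_\pi(z)\int_{\Temp_{m-1}}\omega_\tau(-1)^m\gamma(\tfrac12,\pi\times\tau^\vee)\,B_\tau(f_z)\,d\mu(\tau).$$
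Moreover $\int|I_\pi(z)|\,d^\times z$ is bounded independently of $\pi$.
\end{prop}

\begin{proof}
Write $u(y)=\left(\begin{smallmatrix}1&y\\0&1_{m-1}\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}h&x\\0&1\end{smallmatrix}\right)$. With $h'=zh$ and $x'=zx$ we have
$$g=z\,u(y)\,w\,b=\begin{pmatrix}yh'&z+yx'\\h'&x'\end{pmatrix}.$$
So $(z,y,b)$ are coordinates on the open set where the lower left block $h'$ is invertible, and the complement has measure zero. In these coordinates
$$\textstyle\prod dg_{ij}=|\det h'|\,dy\,dz\,dx'\prod dh'_{ij},\qquad|\det g|=|z|\,|\det h'|.$$
It follows that $dg=d^\times z\,dy\,db$. For fixed $z$ the set of these $g$ is closed in $G_m$, since it is defined by $\det g=(-1)^{m-1}z\det h'$. Hence
$$\Psi_z(b)=\int f(z\,u(y)\,w\,b)\,\psi(y_1)\,dy$$
lies in $C_c^\infty(P_m)$, and $f_z\in C_c^\infty(G_{m-1})$. The function $\Psi_z$ is right $J$-invariant.

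Put $W_z=\int_{P_m}\Psi_z(b)\,\pi(b)\delta_\pi\,db$. By Lemma \ref{bessel} a),
$$B_\pi(f)=\int_{F^\times}\omega_\pi(z)W_z(w)\,d^\times z,\qquad\int_{F^\times}|W_z(w)|\,d^\times z\le\int_{G_m}|f\delta_\pi|\,dg .$$
To find $W_z(b')$ for $b'\in P_m$, insert (\ref{delta}) and substitute $b=b'^{-1}uj$ with $j\in J$. This gives
$$W_z(b')=|\det b'|^{-1}\int_{U_m}\Psi_z(b'^{-1}u)\,\psi(u)\,du .$$
Take $b'=\left(\begin{smallmatrix}h&0\\0&1\end{smallmatrix}\right)$ and write $u=\left(\begin{smallmatrix}u'&0\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Comparison with (\ref{fz}) yields
$$\alpha(h):=W_z\begin{pmatrix}h&0\\0&1\end{pmatrix}=\int_{U_{m-1}}f_z(-h^{-1}u')\,\psi(u')\,du' .$$
This function is compactly supported modulo $U_{m-1}$. By Lemma \ref{bessel} c), $\alpha[\tau]=\omega_\tau(-1)B_\tau(f_z)$. Lemma \ref{weyl} now gives $\omega_\pi(z)W_z(w)=I_\pi(z)$.
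\end{proof}

\begin{thm}\label{charformula}
Let $\sigma$ be a representation of $\cL_F$ of dimension $m\ge2$, and let $f\in C_c^\infty(G_m)$. Then $\tr\pi(\sigma)(f)=\int_{U_m\backslash P_m}B_{\pi(\sigma)}(f^b)\,db$, and $B_{\pi(\sigma)}(f)=\int_{F^\times}I_{\pi(\sigma)}(z)\,d^\times z$ with
$$I_{\pi(\sigma)}(z)=\det\sigma(z)\sum_{\bd\in\cD_{m-1}}c_\bd\int_{\widehat T_\bd}\gamma\bigl(\tfrac12,\sigma\otimes\sigma_\bd(\theta)^\vee\bigr)\,\gamma\bigl(0,\Ad_\bd(\theta)\bigr)\,B_{\pi_\bd(\theta)}(f_z)\,d\theta .$$
\end{thm}

\begin{proof}
Combine Lemma \ref{bessel} b), Proposition \ref{descent}, and Proposition \ref{plancherel} for $G_{m-1}$. The signs match because $\omega_\tau(-1)^m=\omega_\tau(-1)^{m-2}$.
\end{proof}

After $m-1$ applications of this recursion only Mellin transforms on $F^\times$ remain. The character of $\pi(\sigma)$ is then expressed by $\gamma$-factors of parameters alone.

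\subsection{Lifts from the Steinberg-Hitchin Base}\label{seclift}

The coefficients of the characteristic polynomial give a map $G_n\to\fA_{\GL_n}=F^{n-1}\times F^\times$, normalized so that $a_1$ is the trace and $a_n$ the determinant. We use the measure $da=da_1\cdots da_{n-1}\,d^\times a_n$. Let $C_a$ be the matrix above $a$ whose last $n-1$ rows are the standard row vectors $e_1,\dots,e_{n-1}$.

The map $(a,b)\mapsto b^{-1}C_ab$ is an isomorphism of $\fA_{\GL_n}\times P_n$ onto the open set of $g$ for which $e_n$ is a cyclic vector. Indeed, $b$ is recovered as the matrix with rows $e_ng^{n-1},\dots,e_ng,e_n$. Fix $\beta\in C_c^\infty(P_n)$ with integral $1$. For $\varphi\in C_c^\infty(\fA_{\GL_n})$, define $f_\varphi\in C_c^\infty(G_n)$ by letting $f_\varphi\,dg$ be the image of the measure $\varphi(a)\beta(b)\,da\,db$. The character $\ch_\pi$ is a locally integrable class function, so
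\begin{equation}\label{lift}
\tr\pi(f_\varphi)=\int_{\fA_{\GL_n}}\varphi(a)\ch_\pi(a)\,da .
\end{equation}
The same construction with $a_n=1$ lifts $C_c^\infty(\fA_{\SL_n})$ to $C_c^\infty(\SL_n(F))$. The analogue of (\ref{lift}) then holds for stable characters.

\section{The $\GL_n(F)$ Case}\label{secGL}

We now remove the characters $\theta$ from Theorem \ref{charformula} by Mellin inversion.

\subsection{The Operators $\cH_{\be,\bd}$}\label{secH}

Let $T$ be a product of groups $K^\times$. Denote by $\mathcal M(T)$ the space of functions
$$h(t)=\int_{\widehat T}\widehat h(\theta)\,\theta(t)^{-1}d\theta$$
with $\widehat h\in C_c(\widehat T)$. It contains $C_c^\infty(T)$. Take an extension $L/F$, a sign $\epsilon$, a character $\eta$ of $L^\times$, a real number $u\ne0$, and a continuous homomorphism $\nu:L^\times\to T$. The associated \emph{Fourier convolution} is
$$\mathcal F_{L,\epsilon,\eta,\nu}^{\,u}h(t)=\sum_{j\in\mathbb{Z}}\int_{\ord x=j}\bigl(\psi_L(\epsilon x)-\mathbf 1_{u<0}\bigr)\,\eta(x)^{-1}|x|_L^u\,h(t\nu(x))\,d^\times x .$$

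\begin{lem}\label{convolution}
For $h\in\mathcal M(T)$ the sum over $j$ converges absolutely. The result lies in $\mathcal M(T)$, and its transform is $\gamma(1-u,\eta\cdot(\theta\circ\nu),\psi_L^\epsilon)\,\widehat h(\theta)$.
\end{lem}

\begin{proof}
Put $\xi=\eta\cdot(\theta\circ\nu)$. Its conductor is bounded on the support of $\widehat h$. The $j$-th term is $\int\widehat h(\theta)\theta(t)^{-1}A_j(\xi)\,d\theta$, where
$$A_j(\xi)=\int_{\ord x=j}(\psi_L(\epsilon x)-\mathbf 1_{u<0})\,\xi(x)^{-1}|x|_L^u\,d^\times x=O(q_L^{-ju}).$$
If $u>0$, then $A_j=0$ for $j\ll0$. If $u<0$, then $A_j=0$ for $j\gg0$. So $\sum A_j$ converges absolutely and uniformly on the support of $\widehat h$.

For $u>0$ the sum is $\gamma(1-u,\xi,\psi_L^\epsilon)$ by (\ref{tate}). To treat $u<0$, choose $j_0$ with $\psi_L(x)=1$ for $\ord x\ge j_0$, and put $A'_j=\int_{\ord x=j}\xi^{-1}|x|_L^u\,d^\times x$. The sum for $u>0$ is a Laurent polynomial in $q_L^{-u}$ plus $\sum_{j\ge j_0}A'_j$. The sum for $u<0$ is the same polynomial minus $\sum_{j<j_0}A'_j$. Summing the geometric series shows that the two are the same rational function.
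\end{proof}

For data $\be,\bd$ and $(\chi,\theta)\in\widehat T_\be\times\widehat T_\bd$ put
$$\Gamma_{\be,\bd}(s;\chi,\theta)=\gamma\bigl(\tfrac12+s,\sigma_\be(\chi)\otimes\sigma_\bd(\theta)^\vee\bigr)\,\gamma\bigl(s,\Ad_\bd(\theta)\bigr).$$
This is jointly continuous for $0\le s<\frac12$, since the $L$-factors in its numerator have no poles there.

\begin{lem}\label{brauer}
There are a fourth root of unity $\lambda_{\be,\bd}$ and finitely many tuples $(L_k,\epsilon_k,\eta_k,\nu_k,u_k)$, all independent of $s,\chi,\theta$, such that
$$\Gamma_{\be,\bd}(s;\chi,\theta)=\lambda_{\be,\bd}\prod_k\gamma\bigl(1-u_k+\epsilon_ks,\ \eta_k\cdot((\chi\otimes\theta)\circ\nu_k),\ \psi_{L_k}^{\epsilon_k}\bigr).$$
Here $u_k\in\frac12\mathbb{Z}$, and the components of $\nu_k:L_k^\times\to T_\be\times T_\bd$ are products of norm maps and their inverses.
\end{lem}

\begin{proof}
By Mackey's formula,
$$\Ind_K^F(\rho\chi)\otimes\Ind_{K'}^F(\rho'\theta)^\vee=\bigoplus_L\Ind_L^F\Bigl(\rho|_L\otimes\rho'^\vee|_L\otimes(\chi\circ N_{L/K})(\theta\circ N_{L/K'})^{-1}\Bigr),$$
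where $L$ runs over the factors of $K\otimes K'$. The same formula describes $\End\sigma_\bd(\theta)$. Passing to $\Ad_\bd(\theta)$ removes the trivial summand from $\rho_i\otimes\rho_i^\vee$ in the diagonal factor of $K_i\otimes K_i$.

So both representations in $\Gamma_{\be,\bd}$ are sums of terms $\Ind_L^F(\varrho\otimes\xi)$. Here $\varrho$ is fixed, and $\xi$ is the pullback of $\chi\otimes\theta$ by a map of the stated kind. The first rule in (\ref{gammarules}) replaces $\varrho$ by representations of $W_L$, with half-integral shifts in $s$. By Brauer's theorem each of these equals $\sum_k\epsilon_k\Ind_{L_k}^L\eta_k$ for some signs $\epsilon_k$ and characters $\eta_k$. This identity can be twisted by $\xi$ and induced to $F$. Now apply the second rule in (\ref{gammarules}). For the terms with $\epsilon_k=-1$ also apply the third, which inverts $\eta_k$ and $\nu_k$.
\end{proof}

For $h\in\mathcal M(T_\bd)$ and a compact open subgroup $V\subset T_\be$, define
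\begin{equation}\label{Hdef}
\cH^V_{\be,\bd}h(t)=\lambda_{\be,\bd}\lim_{s\to0^+}\Bigl(\prod_k\mathcal F^{\,u_k-\epsilon_ks}_{L_k,\epsilon_k,\eta_k,\nu_k}\Bigr)(e_V\otimes h)\,(t,1).
\end{equation}
If no $u_k$ is zero, one may simply put $s=0$. By Lemmas \ref{convolution} and \ref{brauer} and the continuity of $\Gamma_{\be,\bd}$, the limit exists and
\begin{equation}\label{Hspec}
\cH^V_{\be,\bd}h(t)=\int_{V^\perp}\int_{\widehat T_\bd}\Gamma_{\be,\bd}(0;\chi,\theta)\,\widehat h(\theta)\,d\theta\;\chi(t)^{-1}d\chi .
\end{equation}
In particular the operator does not depend on the choices made in Lemma \ref{brauer}.

For \'etale algebras $E$ and $K$ only Mackey's formula is needed. It gives the factors of $E\otimes K$ with $u_k=\frac12$ and the factors of $K^{(2)}$ with $u_k=1$. Thus (\ref{Hdef}) is the integral (\ref{principal}), taken one field at a time and summed over valuations. For $p\ge n$, Proposition \ref{finite} b) shows that Mackey's formula suffices for all the data occurring in $\fS_E$.

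\subsection{Stable Transfer for $\GL_n(F)$}

\begin{prop}\label{Bprop}
Let $\be$ be a datum of degree $m$ and $f\in C_c^\infty(G_m)$. For $m\ge2$ the integral (\ref{Bdef}) converges absolutely and is independent of $V$ for small $V$. For all $m$, the function $\fB_\be f$ lies in $\mathcal M(T_\be)$ and has transform $\chi\mapsto B_{\pi_\be(\chi)}(f)$.
\end{prop}

\begin{proof}
For $m=1$ this is the identity $B_{\omega_\be\chi}(f)=\widehat{\omega_\be f}(\chi)$. Let $m\ge2$ and assume the result in degree $m-1$. Then $\fB_\bd f_z$ lies in $\mathcal M(T_\bd)$ and has transform $B_{\pi_\bd(\theta)}(f_z)$. By (\ref{Hspec}), (\ref{central}) and Theorem \ref{charformula}, the integrand of (\ref{Bdef}) equals
$$\int_{V^\perp}I_{\pi_\be(\chi)}(z)\,\chi(t)^{-1}d\chi .$$
The set $V^\perp$ is compact, so the bound in Proposition \ref{descent} gives absolute convergence in $(z,\chi)$. Hence (\ref{Bdef}) equals
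$$\int_{V^\perp}B_{\pi_\be(\chi)}(f)\,\chi(t)^{-1}d\chi .$$
By Lemma \ref{bessel} and the properness of $\pi_\be$, the function $\chi\mapsto B_{\pi_\be(\chi)}(f)$ is continuous with compact support. For small $V$ this support lies in $V^\perp$.
\end{proof}

\begin{thm}\label{general}
Let $\be$ be any datum of degree $n$ and $f\in C_c^\infty(G_n)$. The integral
$$\fS_\be f(t)=\int_{U_n\backslash P_n}\fB_\be(f^b)(t)\,db$$
converges absolutely. It defines an element of $C_c^\infty(T_\be)$, and $\widehat{\fS_\be f}(\chi)=\tr\pi_\be(\chi)(f)$ for all $\chi\in\widehat T_\be$.
\end{thm}

\begin{proof}
By Proposition \ref{Bprop}, $\fB_\be(f^b)(t)=\int B_{\pi_\be(\chi)}(f^b)\chi(t)^{-1}d\chi$. By Lemma \ref{bessel} b) and the properness of $\pi_\be$, the double integral over $(b,\chi)$ converges absolutely. Integrating over $b$ first gives
$$\fS_\be f(t)=\int_{\widehat T_\be}\tr\pi_\be(\chi)(f)\,\chi(t)^{-1}d\chi .$$
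On a component of $\widehat T_\be$, the representation $\pi_\be(\chi)$ is parabolically induced from a varying unramified twist of a fixed representation. So $\tr\pi_\be(\chi)(f)$ is a trigonometric polynomial on each component, and it is zero on all but finitely many. Such functions are exactly the transforms of the elements of $C_c^\infty(T_\be)$. Fourier inversion completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAINGL}]
Apply Theorem \ref{general} with $\be=E$. The numbers $\tr\pi_\chi(f)$ depend only on the orbital integrals of $f$, hence so does $\fS_Ef$. Since $\fS_E(f_\varphi)$ has compact support, $\langle\Theta_E,\varphi\otimes g\rangle$ is defined for every locally constant $g$. By (\ref{lift}),
$$\langle\Theta_E,\varphi\otimes\chi\rangle=\int\varphi(a)\ch_{\pi_\chi}(a)\,da$$
for all $\varphi$ and $\chi$. This is (\ref{defining}).
\end{proof}

\subsection{The Case $n=2$}\label{sectwo}

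The set $\cD_1$ consists of the algebra $F$ alone, with coefficient $1$. As $V$ shrinks, (\ref{principal}) becomes $\lambda_E\psi(\Tr t^{-1})|Nt|^{-1/2}h(Nt)$. For $f=f_\varphi^b$ the entry $g_{21}$ does not vanish on the support, so $z$ ranges over a compact set in (\ref{Bdef}). Put $v=Nt$ and $z=v\xi$. Then
$$\fB_Ef(t)=\lambda_E|v|^{1/2}\int_{F}\omega_E(\xi)\,\psi(\xi\Tr t)\,f_{v\xi}(v^{-1}\xi^{-2})\,d\xi .$$
For these values of $z$ and $h$, the matrix in (\ref{fz}) has determinant $v$, lower left entry $-1/\xi$, and diagonal entries $-y/\xi$ and $-x/\xi$. Conjugation by $b\in U_2\backslash P_2=F^\times$ rescales the lower left entry. In the coordinates $g_{11},g_{22},g_{21},v$ we have $dg=|v|^{-1}dg_{11}\,dg_{22}\,d^\times g_{21}\,d^\times v$. Therefore
$$\int(f^b_\varphi)_{v\xi}(v^{-1}\xi^{-2})\,db=\int_F\varphi(a,v)\,\psi(-\xi a)\,da,$$
and
$$\fS_E(f_\varphi)(t)=\lambda_E|Nt|^{1/2}\int_F\omega_E(\xi)\int_F\varphi(a,Nt)\,\psi\bigl(\xi(\Tr t-a)\bigr)\,da\,d\xi .$$
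If $E$ is a field, the Fourier transform of $\omega_E$ is a multiple of the principal value distribution $\omega_E(x)/|x|$. So on $\SL_2$ the stable transfer factor is a multiple of $\omega_E(a-\Tr t)/|a-\Tr t|$. This is the Gelfand-Graev formula.

\section{The $\SL_n(F)$ Case and Other $L$-homomorphisms}\label{secSL}

\subsection{Stable Transfer for $\SL_n(F)$}

The stable character $\ch_{\chi_0}$ attached to a character $\chi_0$ of $E^1$ is the character of the restriction of $\pi_\chi$ to $\SL_n(F)$, for any extension $\chi$ of $\chi_0$ to $E^\times$ \cite{GKn}.

\begin{proof}[Proof of Theorem \ref{MAINSL}]
Multiplication identifies $Z_0\times\SL_n(F)$ and $Z_0\times E^1$ with open subgroups of $G_n$ and $E^\times$. In both cases our measures become product measures in which $Z_0$ has mass $v_0=\vol\{z^n:z\in Z_0\}$. By (\ref{central}), $Z_0$ acts on $\pi_\chi$ through $\chi$. Hence
$$\widehat{\fS_E\widetilde f}(\chi)=\tr\pi_\chi(\widetilde f)=\begin{cases}v_0\ch_{\chi|_{E^1}}(f)&\text{if }\chi|_{Z_0}=1,\\0&\text{otherwise.}\end{cases}$$
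This depends only on the restriction of $\chi$ to $Z_0E^1$. So $\fS_E\widetilde f$ is supported on $Z_0E^1$, and by the second case it is $Z_0$-invariant. Thus it equals $\mathbf 1_{Z_0}\otimes\fS_{E^1}f$.

Every $\chi_0$ extends to a character trivial on $Z_0$. Cancelling $v_0$ gives $\int_{E^1}\fS_{E^1}f(t)\chi_0(t)\,dt=\ch_{\chi_0}(f)$. The formula for $\Theta_{E^1}$ follows from \S\ref{seclift} as before.
\end{proof}

\subsection{Arbitrary Tori}

Let $S$ be an $F$-torus with dual torus $S^\vee$. Let $\phi$ be an $n$-dimensional representation of $S^\vee\rtimes\cL_F$ that is bounded on $\cL_F$ and is algebraic, with finite kernel, on $S^\vee$. This covers every tempered $L$-embedding of a maximal torus.

The weights of $\phi$ are cocharacters of $S$. Choose one weight in each Galois orbit, and decompose its weight space under its stabilizer in $\cL_F$. This gives triples $(\mu_i,K_i,\rho_i)$, where $K_i$ is the field of definition of the weight $\mu_i$ and $\rho_i$ is an irreducible constituent of the weight space. Put $\be=(K_i,\rho_i)_i$, and define $\nu:T_\be\to S(F)$ by $\nu(x)=\prod_iN_{K_i/F}\,\mu_i(x_i)$.

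\begin{cor}\label{tori}
For $f\in C_c^\infty(G_n)$, let $\fS_\phi f$ be the density of the measure $\nu_*(\fS_\be f\,d^\times t)$ with respect to a Haar measure on $S(F)$. Then $\fS_\phi f\in C_c^\infty(S(F))$, and it is the stable transfer of $f$ along $\phi$.
\end{cor}

\begin{proof}
By functoriality of the Langlands correspondence for tori, $\phi$ sends the parameter of a character $\chi$ of $S(F)$ to $\sigma_\be(\chi\circ\nu)$. Since the kernel is finite, the weights span the rational cocharacter space. So $\nu$ comes from a surjection of algebraic tori and is open, and $\nu_*$ preserves smooth measures of compact support. Now apply Theorem \ref{general}.
\end{proof}

\subsection{General Linear Groups}

Finally, let $E/F$ be a field extension and $H=\mathrm{Res}_{E/F}\GL_m$. Let $\phi:{}^LH\to\GL_n(\mathbb{C})$ be an $L$-homomorphism that is bounded on $W_F$ and has finite kernel on the dual group. Examples are automorphic induction along any extension and the symmetric powers of $\GL_2$ studied in \cite{JL}.

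Form $\cD_m$, $c_\bd$, $\Ad_\bd$ and $\fS_\bd$ over the base field $E$. By Shapiro's lemma the family $\sigma_\bd$ comes from a homomorphism $T_\bd^\vee\rtimes\cL_F\to{}^LH$, where $T_\bd$ is viewed as an $F$-torus. Its composite $\phi_\bd$ with $\phi$ satisfies the hypotheses of Corollary \ref{tori}.

Let $\varepsilon_k$ be the idempotent of the group of matrices in $\GL_m(\mathcal O_E)$ whose last row is congruent to $(0,\dots,0,1)$ modulo $\mathfrak p_E^k$. For $k\ge m$ and $h\in H(F)$ put
$$\Delta_k=\sum_{j=0}^{m-1}(-1)^j\binom{m-1}{j}\varepsilon_{k-j},\qquad\Delta_{k,h}(x)=\Delta_k(hx).$$

\begin{cor}
Let $f\in C_c^\infty(G_n)$. For all large $k$, the formula
$$f^H(h)=\sum_{\bd\in\cD_m}c_\bd\int_{\widehat T_\bd}\det\sigma_\bd(\theta)(-1)^{m-1}\,\gamma(0,\Ad_\bd(\theta),\psi_E)\,\widehat{\fS_{\phi_\bd}f}(\theta)\,\widehat{\fS_\bd\Delta_{k,h}}(\theta)\,d\theta$$
defines a Harish-Chandra Schwartz function on $H(F)$ with $\tr\tau(f^H)=\tr\phi(\tau)(f)$ for every tempered $\tau$.
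\end{cor}

\begin{proof}
Put $\Phi(\tau)=\tr\phi(\tau)(f)$. By Corollary \ref{tori}, $\Phi\circ\pi_\bd=\widehat{\fS_{\phi_\bd}f}$. By Lemma \ref{weights} a), each component of the tempered dual is parametrized by a component of some $\widehat T_\bd$, with one variable for each discrete series factor. So $\Phi$ is smooth with compact support.

By Proposition \ref{plancherel} and Theorem \ref{general},
$$f^H(h)=\int\Phi(\tau)\tr\bigl(\tau(h)^{-1}\tau(\Delta_k)\bigr)\,d\mu(\tau).$$
By Harish-Chandra's Plancherel theorem \cite{Wa}, this is a Schwartz function with $\tau(f^H)=\Phi(\tau)\tau(\Delta_k)$. If $\tau$ has conductor exponent $a$, then $\sum_{k\ge0}\tr\tau(\varepsilon_k)Y^k=Y^a(1-Y)^{-m}$ by \cite{Re}. Hence $\tr\tau(\Delta_k)=1$ for $k\ge a$. The conductor is bounded on the support of $\Phi$, and the result follows.
\end{proof}

\end{document}
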